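\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.8cm,top=3.0cm,bottom=3.0cm,right=2.8cm]{geometry}

\newcommand{\eee}{\mathrm{e}}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vr}{vr}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[The asymptotic volume of Schatten unit balls]{An elementary proof of the exact asymptotic\\ volume formula for Schatten unit balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Arcsine distribution, Cauchy determinant, Schatten balls, Vandermonde determinant, volume, volume ratio}
\subjclass[2010]{Primary: 52A23. Secondary: 46B06, 47B10, 60B20.}

\begin{abstract}
Let $B_p^n$, $0<p\le\infty$, be the unit ball of the Schatten $p$-class of real or complex $n\times n$ matrices. Saint Raymond expressed its asymptotic volume through an extremal problem for the Vandermonde determinant, and Kabluchko, Prochno and Th\"ale found the limiting value of that problem by means of logarithmic potential theory with external fields. We give a short, self-contained proof of their theorem for all $0<p\le\infty$. A single family of independent, rescaled arcsine random variables gives both bounds: the lower one by taking expectations, and the upper one by taking expectations in Cauchy's determinant identity. The argument also yields the error term $O(n^{-1}\log n)$.
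\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The Schatten classes are the matrix counterparts of the $\ell_p$-spaces, and their unit balls are standard test cases in asymptotic geometric analysis. The study of the precise asymptotic volume of these balls was begun by Saint Raymond \cite{SR}, whose formula contained one undetermined constant. Kabluchko, Prochno and Th\"ale evaluated this constant in \cite{KPT} and treated self-adjoint matrices in \cite{KPT2}. Later work concerns inertia moments \cite{DFGZ}, finer volume expansions in the self-adjoint case \cite{DMP,So}, and volumes of intersections \cite{WZ}. The purpose of this note is to prove the main theorem of \cite{KPT} by calculus and one determinant identity.

\subsection{Asymptotic volume of Schatten balls}
Let $\F\in\{\R,\C\}$ and $\beta=\dim_\R\F$. For $0<p\le\infty$, let $B_p^n(\F)$ be the set of $n\times n$ matrices over $\F$ whose vector of singular values has $\ell_p$-(quasi)norm at most $1$. For $n\ge2$ and $t\in[0,\infty)^n$ put
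\[
V(t)=\prod_{1\le i<j\le n}|t_i-t_j|,\qquad
M_p(t)=\Big(\frac1n\sum_{i=1}^n t_i^p\Big)^{1/p},\qquad
M_\infty(t)=\max_i t_i,
\]
and
\begin{equation}\label{eq:def}
\Delta_n(p)=\sup_{t\in[0,\infty)^n\setminus\{0\}}\frac{V(t)^{2/(n(n-1))}}{M_p(t)}.
\end{equation}
Saint Raymond's constant is $\Delta(p)=\lim_{n\to\infty}\Delta_n(p)$, and his formula reads
\begin{equation}\label{eq:vol}
\big(\Vol B_p^n(\F)\big)^{1/(\beta n^2)}\sim n^{-\frac12-\frac1p}\sqrt{\frac{2\pi}{\beta}\,\eee^{3/2}\,\Delta(p/2)}\qquad(n\to\infty).
\end{equation}
Throughout, $1/\infty=0$, the symbol $\sim$ means that the ratio tends to $1$, and constants implied by $O(\cdot)$ depend on $p$ only. The following is \cite[Theorem~1]{KPT}, with an error term added.

\begin{thm}\label{thm:main}
For every $0<p\le\infty$ the limit $\Delta(p)$ exists, and
\[
\Delta(p)=\frac14\left(\frac{2\sqrt\pi\,\Gamma(p+1)}{\sqrt\eee\,\Gamma(p+\frac12)}\right)^{1/p},
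\]
which is read as $1/4$ for $p=\infty$. Moreover, $\Delta_n(p)=\Delta(p)+O(n^{-1}\log n)$.
\end{thm}

The proof in \cite{KPT} has two stages. First, \eqref{eq:def} is replaced by a variational problem for measures. This uses the strong law for $U$-statistics, Saint Raymond's lower bound for the gaps between extremal points, and a smoothing argument. Second, the new problem is transferred to the whole line and solved by the theorem that the Ullman distribution minimizes the logarithmic energy in a power external field \cite[Theorem~IV.5.1]{ST}. One can replace the first stage by the theory of the weighted transfinite diameter \cite[Chapter~III]{ST}, or reach the volume through large deviations for random matrices (see \cite[Section~4]{DFGZ} and the account in \cite{So}). However, all earlier routes known to us pass through the weighted energy problem.

Our proof has neither stage. We keep $n$ fixed and take independent points $Y_1,\dots,Y_n$, where $Y_j$ has the arcsine distribution on $[0,4(j/n)^{1/p}]$. Because these intervals are nested, $\E\log|Y_i-Y_j|=\frac1p\log\frac jn$ for $i<j$, and the lower bound follows. Cauchy's determinant compares an arbitrary $t$ with the same points and gives the upper bound. We need no information on extremal points, no limit theorem and no theorem on the energy of measures. The only facts quoted are Cauchy's identity, Stirling's formula and two integrals of Euler.

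The ingredients have the following origins. Random test points, identically distributed, are used for the lower bound in \cite{KPT}. Our choice of the $Y_j$ is suggested by the representation of the Ullman distribution as a scale mixture of arcsine laws \cite[Lemma~4.1]{VA}, which serves in \cite{KPT2} to compute moments. Lemma~\ref{lem:arcsine}(c) below is a version of the classical formula for its potential \cite{MS,ST}; Buyarov and Rakhmanov \cite{BR} give such representations for general external fields. Identifying a constant by averaging against the arcsine law is also customary in that theory. Finally, Cauchy's determinant is a well-known tool for bounding the partition function of the two-component Coulomb gas \cite{DL,Fr}. What we contribute is the combination of these ideas into a direct estimate of \eqref{eq:def}.

\subsection{Volume ratio of Schatten balls}
The volume ratio of a convex body $K\subset\R^d$ is $\vr(K)=(\Vol K/\Vol\mathcal E)^{1/d}$, where $\mathcal E$ is the John ellipsoid, that is, the unique ellipsoid of largest volume in $K$. The geometric consequences of Theorem~\ref{thm:main} are formula \eqref{eq:vol}, now with an explicit constant, and the volume ratio asymptotics of \cite[Theorem~2]{KPT}. We include their short deduction, so that they too can be checked without consulting \cite{SR} or \cite{KPT}.

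\begin{thm}\label{thm:vol}
Let $\F\in\{\R,\C\}$. For $0<p\le\infty$, formula \eqref{eq:vol} holds with relative error $O(n^{-1}\log n)$. For $1\le p\le\infty$, with the same relative error,
\[
\vr\big(B_p^n(\F)\big)\sim\max\big\{1,n^{\frac12-\frac1p}\big\}\sqrt{\frac{\Delta(p/2)}{\Delta(1)}}.
\]
\end{thm}

\subsection{Organization of the paper}
Section~\ref{sec:arcsine} contains the one lemma we need, and Section~\ref{sec:bounds} completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:vol}, which plays no role in that proof, is derived in Section~\ref{sec:vol}.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The arcsine distribution}\label{sec:arcsine}
Let $\theta$ be uniform on $[0,\pi]$, so that $X=4\sin^2\theta$ has the arcsine distribution on $[0,4]$. For $x\ge0$ and $0<p<\infty$ put
\[
g(x)=\E\log|x-X|,\qquad
m_p=\E X^p=\frac{4^p\,\Gamma(p+\frac12)}{\sqrt\pi\,\Gamma(p+1)},
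\]
the last equality being Euler's beta integral.

\begin{lemma}\label{lem:arcsine}
Let $x\ge0$ and $0<p<\infty$.
\begin{itemize}
\item[(a)] The function $g$ vanishes on $[0,4]$ and is non-decreasing on $[0,\infty)$.
\item[(b)] $\E|x-X|^{-1/4}\le2$.
\item[(c)] $\displaystyle\int_0^\infty g(xs^{-1/p})\,\dint s=\frac{x^p}{p\,m_p}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $x=4\sin^2\varphi\in[0,4]$, then
\[
|x-X|=|2\sin(\theta+\varphi)|\cdot|2\sin(\theta-\varphi)|,
\]
and by periodicity each factor has the law of $S=2\sin\theta$. Euler's log-sine integral says that $\E\log S=0$, so $g(x)=0$. The Cauchy--Schwarz inequality and the bound $2\sin(\pi u/2)\ge u$ on $[0,1]$ give
\[
\E|x-X|^{-1/4}\le\E S^{-1/2}\le\int_0^1u^{-1/2}\,\dint u=2.
\]
For $x\ge4$ the distance $|x-X|$ increases with $x$. This proves (a) and (b).

Part (c) is trivial for $x=0$. For $x>0$, the substitution $s=x^pu$ shows that the integral equals $cx^p$, with $c\in[0,\infty]$ independent of $x$. To find $c$, let $X'$ be an independent copy of $X$. By (a), $\E g(rX')=0$ for $0<r\le1$, while for $r>1$,
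\[
\E g(rX')=\E\log|rX'-X|=\log r+\E g(X/r)=\log r.
\]
Fubini's theorem applies here because the logarithm is bounded above. Putting $x=X'$ and taking expectations, we obtain, since $g\ge0$,
\[
c\,m_p=\int_0^\infty\E g(X's^{-1/p})\,\dint s=\int_0^1\log(s^{-1/p})\,\dint s=\frac1p.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:bounds}
Put $\rho=(m_p/2)^{1/p}$ if $p<\infty$, and $\rho=4$ if $p=\infty$. In view of the value of $m_p$, the theorem asserts that
\begin{equation}\label{eq:goal}
\log\Delta_n(p)=-\frac1{2p}-\log\rho+O\Big(\frac{\log n}{n}\Big).
\end{equation}
Let $X_1,\dots,X_n$ be independent copies of $X$, and define
\[
r_j=(j/n)^{1/p},\qquad Y_j=r_jX_j,\qquad Y=(Y_1,\dots,Y_n).
\]
By the definition of $g$,
\begin{equation}\label{eq:pot}
\E\log|x-Y_j|=\log r_j+g(x/r_j),\qquad x\ge0.
\end{equation}
If $i<j$, then $Y_i/r_j\in[0,4]$. Conditioning on $Y_i$ and using Lemma~\ref{lem:arcsine}(a), we get $\E\log|Y_i-Y_j|=\log r_j$. Consequently,
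\begin{equation}\label{eq:VY}
\E\log V(Y)=\frac1p\sum_{j=1}^n(j-1)\log\frac jn=-\frac{n^2}{4p}+O(n).
\end{equation}
Here we used Stirling's formula $\sum_j\log(j/n)=-n+O(\log n)$ and a Riemann sum for $\int_0^1s\log s\,\dint s=-1/4$, whose error is $O(1/n)$ as the integrand has bounded variation.

\medbreak
\paragraph{\it Lower bound.}
For $p<\infty$ we have $\E M_p(Y)^p=m_p\frac{n+1}{2n}=\rho^p(1+\frac1n)$, so Jensen's inequality gives $\E\log M_p(Y)\le\log\rho+\frac1{pn}$. This also holds for $p=\infty$, since $Y_j\le4$. Insert $t=Y$ in \eqref{eq:def} and take logarithms and expectations. By \eqref{eq:VY},
\[
\log\Delta_n(p)\ge\frac{2\,\E\log V(Y)}{n(n-1)}-\E\log M_p(Y)\ge-\frac1{2p}-\log\rho+O\Big(\frac1n\Big).
\]

\medbreak
\paragraph{\it Upper bound.}
The quotient in \eqref{eq:def} is invariant under scaling, so it suffices to consider $t$ with distinct coordinates and $M_p(t)=\rho$. Almost surely no $Y_j$ equals any $t_i$, and Cauchy's determinant identity states that
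\[
D:=\left|\det\Big(\frac1{t_i-Y_j}\Big)_{i,j=1}^n\right|=\frac{V(t)\,V(Y)}{\prod_{i,j=1}^n|t_i-Y_j|}.
\]
Taking logarithms and expectations and using \eqref{eq:pot}, we find that
\begin{equation}\label{eq:identity}
\log V(t)=\E\log D+\sum_{i,j=1}^ng(t_i/r_j)+n\sum_{j=1}^n\log r_j-\E\log V(Y).
\end{equation}
Only the first two terms on the right remain to be estimated.

Expand the determinant as a sum over permutations $\sigma$. The subadditivity of $u\mapsto u^{1/4}$, independence, Lemma~\ref{lem:arcsine}(b) and $r_j\ge n^{-1/p}$ yield
\[
\E D^{1/4}\le\sum_\sigma\prod_{j=1}^n\E|t_{\sigma(j)}-Y_j|^{-1/4}\le n!\,\big(2n^{1/(4p)}\big)^n.
\]
Hence $\E\log D\le4\log\E D^{1/4}\le O(n\log n)$, uniformly in $t$.

For $p<\infty$ the function $s\mapsto g(t_is^{-1/p})$ is non-negative and non-increasing, and its value at $j/n$ is $g(t_i/r_j)$. So Lemma~\ref{lem:arcsine}(c) gives
\[
\sum_{i,j=1}^ng(t_i/r_j)\le n\sum_{i=1}^n\int_0^\infty g(t_is^{-1/p})\,\dint s=\frac{n^2\rho^p}{p\,m_p}=\frac{n^2}{2p}.
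\]
For $p=\infty$ the sum on the left vanishes, because $t_i/r_j=t_i\le4$.

Inserting these estimates, Stirling's formula and \eqref{eq:VY} into \eqref{eq:identity}, we arrive at
\[
\log V(t)\le\frac{n^2}{2p}-\frac{n^2}{p}+\frac{n^2}{4p}+O(n\log n)=-\frac{n^2}{4p}+O(n\log n).
\]
Multiply by $2/(n(n-1))$, subtract $\log M_p(t)=\log\rho$ and take the supremum over $t$. This gives the upper bound in \eqref{eq:goal} and completes the proof.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:vol}}\label{sec:vol}

We use the Jacobian of the singular value decomposition \cite[Proposition~4.1.3]{AGZ}. There is a constant $c_{n,\beta}\in(0,\infty)$ such that every symmetric Borel function $f\ge0$ on $[0,\infty)^n$ satisfies
\begin{equation}\label{eq:svd}
\int_{\F^{n\times n}}f\big(s_1(A)^2,\dots,s_n(A)^2\big)\,\dint A
=c_{n,\beta}\int_{[0,\infty)^n}f(t)\,V(t)^\beta\prod_{i=1}^nt_i^{\beta/2-1}\,\dint t,
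\end{equation}
where $s_1(A),\dots,s_n(A)$ are the singular values of $A$. The value of $c_{n,\beta}$ will not be needed. Like Saint Raymond, we compare an integral of this type with the maximum of $V$. To avoid estimating gaps, we shift a maximizer by increasing vectors, a device familiar from the large deviation lower bound of Ben Arous and Guionnet (see \cite[Section~2.6.1]{AGZ}).

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Put $q=p/2$, $N=\beta n(n-1)/2$ and $R=n^{1/q}$. By \eqref{eq:svd},
\[
\Vol\big(n^{1/p}B_p^n(\F)\big)=c_{n,\beta}\,I_n(q),\qquad
I_n(q)=\int_KV(t)^\beta\prod_{i=1}^nt_i^{\beta/2-1}\,\dint t,
\]
where $K=\{t\in[0,\infty)^n:M_q(t)\le1\}\subset[0,R]^n$. The maximum of $V^\beta$ on the compact set $K$ is $\Delta_n(q)^N$. Let it be attained at $t^*$, with $t_1^*\le\dots\le t_n^*$.

Set $\kappa=\min\{q,1\}$, $\lambda=(1-1/n)^{1/\kappa}$ and $\eps=n^{-1/\kappa}$. Since $M_q^\kappa$ is subadditive and $\lambda^\kappa+\eps^\kappa=1$, the points $\lambda t^*+u$ with $0\le u_1\le\dots\le u_n\le\eps$ lie in $K$. They fill a set of volume $\eps^n/n!$. Also $V(\lambda t^*+u)\ge V(\lambda t^*)$, because adding $u$ shrinks no gap. As $t_i^{\beta/2-1}\ge R^{-1/2}$ on $K$ and $\int_0^Rs^{\beta/2-1}\,\dint s\le2R$, it follows that
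\[
\frac{\eps^n}{n!}\,R^{-n/2}\lambda^N\le\frac{I_n(q)}{\Delta_n(q)^N}\le(2R)^n.
\]
Both bounds are $\eee^{O(n\log n)}$. With $d=\beta n^2$, Theorem~\ref{thm:main} therefore gives $\log I_n(q)=\frac d2\log\Delta(q)+O(n\log n)$. Dividing by the case $p=2$ removes $c_{n,\beta}$:
\begin{equation}\label{eq:ratio}
\left(\frac{\Vol B_p^n(\F)}{\Vol B_2^n(\F)}\right)^{1/d}
=n^{\frac12-\frac1p}\sqrt{\frac{\Delta(p/2)}{\Delta(1)}}\,\Big(1+O\Big(\frac{\log n}n\Big)\Big).
\end{equation}
Now $B_2^n(\F)$ is the Euclidean unit ball of dimension $d$, so that $(\Vol B_2^n(\F))^{1/d}=\sqrt{2\pi\eee/d}\,(1+O(1/n))$ by Stirling's formula. Since $\Delta(1)=\eee^{-1/2}$, we obtain \eqref{eq:vol} with the stated error.

Finally, let $p\ge1$. As in \cite{KPT}, symmetry determines the John ellipsoid of $B_p^n(\F)$. Being unique, it is centred and invariant under sign changes and permutations of rows and of columns, and under multiplication by the imaginary unit if $\F=\C$. The sign changes exclude terms involving two different entries from its quadratic form, and the other symmetries then force the form to be a multiple of $\sum_{i,j}|a_{ij}|^2$. Thus the John ellipsoid is the largest multiple of $B_2^n(\F)$ inside $B_p^n(\F)$. By the sharp comparison of the $\ell_p$- and $\ell_2$-norms on $\R^n$, it equals $\min\{1,n^{1/2-1/p}\}B_2^n(\F)$. Dividing \eqref{eq:ratio} by this radius gives the formula for the volume ratio.
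\end{proof}

\end{document}
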